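\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\inte}{\operatorname{int}}

\begin{document}
\title{Absolutely Continuous $\sigma$-Finite Invariant Measures\\ of Generic $C^1$ Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $C^1$-generic map of a compact manifold has no conservative absolutely continuous $\sigma$-finite invariant measure, and that a $C^1$-generic expanding map has no absolutely continuous $\sigma$-finite invariant measure at all. This answers, in every dimension, two questions of Avila and Bochi.
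\end{abstract}

\section{Introduction}
A smooth map that does not preserve volume may still preserve a measure that is absolutely continuous with respect to volume. If this measure is finite, or if it is $\sigma$-finite and conservative, then the ergodic theorems for measure preserving maps describe a set of orbits of positive volume. This paper concerns the existence of such measures for a typical $C^1$ map.

Avila and Bochi \cite{AB06} proved that a $C^1$-generic map has no finite measure of this kind. Infinite measures are harder to exclude, since a map with such a measure can send almost all of the volume into a very small set. In \cite{AB07} the same authors excluded them for generic expanding maps of the circle, and they asked two questions. Does that result hold for expanding maps in higher dimensions? Is it true that a generic $C^1$ map of a compact manifold, expanding or not, has no conservative absolutely continuous $\sigma$-finite invariant measure? Our main result, Theorem~\ref{t:main}, gives a positive answer to the second question. A positive answer to the first follows from it, see Theorem~\ref{t:expanding}.

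\subsection{Statement of the Results}
Let $M$ be a smooth compact Riemannian manifold of dimension $d\geq 1$, possibly with boundary. Let $m$ be its volume, scaled so that $m(M)=1$. For $f\in C^1(M,M)$ we write $Jf=|\det Df|$. A Borel measure $\mu$ is \emph{subinvariant} if $\mu(f^{-1}E)\leq \mu(E)$ for all Borel sets $E$. A Borel set $E$ is \emph{wandering} if $E\cap f^{-n}E=\emptyset$ for all $n\geq 1$, and $\mu$ is \emph{conservative} if it vanishes on all wandering sets.

Among the countable unions of wandering sets choose one of maximal volume. Its complement $C(f)$ is the \emph{conservative part} of $f$. Every wandering subset of $C(f)$ has volume zero, and a measure $\mu\ll m$ is conservative exactly when it is carried by $C(f)$.

\begin{maintheorem}
\label{t:main}
There is a residual set of maps $f\in C^1(M,M)$ for which every $\sigma$-finite subinvariant measure $\mu\ll m$ satisfies $\mu(C(f))=0$. In particular, these maps have no nonzero conservative absolutely continuous $\sigma$-finite invariant measure.
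\end{maintheorem}

The word ``conservative'' cannot be dropped. If a diffeomorphism has a wandering set $E$ of positive volume, for instance near a sink, then $\sum_{n\in\Z}f^n_*(m|_E)$ is $\sigma$-finite and invariant. It can be dropped for expanding maps. Recall that $f$ is \emph{expanding} if there are $c>0$ and $\lambda>1$ with $|Df^n v|\geq c\lambda^n|v|$ for all $n\geq 1$ and all tangent vectors $v$. These maps form an open subset of $C^1(M,M)$.

\begin{maintheorem}
\label{t:expanding}
Let $M$ be closed and connected. In the space of $C^1$ expanding maps of $M$, the maps with no nonzero absolutely continuous $\sigma$-finite invariant measure form a residual set.
\end{maintheorem}

Invertible systems without an equivalent invariant measure are further classified by Krieger's ratio set \cite{Krieger}. We use the following form of the definition.

\begin{definition}
\label{d:type}
Let $f$ be a diffeomorphism and let $I\subseteq\R$ be a nonempty open interval. A Borel set $A$ is \emph{$I$-free} for $f$ if
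$$m\{x\in A\cap f^{-n}A:\ \log Jf^n(x)\in I\}=0\quad\text{for all } n\geq 1.$$
We say that $f$ is of \emph{type ${\rm III}_1$ on its conservative part} if, for every $I$, no subset of $C(f)$ of positive volume is $I$-free.
\end{definition}

\begin{maintheorem}
\label{t:type}
Let $M$ be closed. The $C^1$ diffeomorphisms that are of type ${\rm III}_1$ on their conservative part form a residual subset of ${\rm Diff}^1(M)$.
\end{maintheorem}

Theorem~\ref{t:type} allows $m(C(f))=0$, and we do not decide whether this always happens for generic diffeomorphisms. For generic expanding maps $C(f)$ has full volume.

All three theorems come from one local perturbation result. Call a Borel set $A$ \emph{flat} for $f$ if $f$ has a subinvariant measure $\rho\, dm$ with $1\leq \rho\leq 2$ on $A$. Say that $A$ \emph{fills $U$ up to $\varepsilon$} if $A\subseteq U$ and $m(U\setminus A)\leq \varepsilon\, m(U)$. Let $\Per(f)$ be the set of periodic points of $f$.

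\begin{maintheorem}
\label{t:local}
Set $\varepsilon_1=10^{-4}$. For each bounded nonempty open interval $I$ there is $\varepsilon_2(I)>0$ such that the following holds. Let $U\subseteq \inte M$ be open and nonempty, let $f\in C^1(M,M)$ satisfy $m(\Per(f))=0$, and let $\cv$ be a neighbourhood of $f$.
\begin{enumerate}
\item Suppose that some $A\subseteq C(f)$ is flat for $f$ and fills $U$ up to $\varepsilon_1$. Then $\cv$ contains a nonempty open set of maps for which no flat set fills $U$ up to $\varepsilon_1$.
\item Suppose that $M$ is closed, that $f$ is a diffeomorphism, and that some $A\subseteq C(f)$ is $I$-free for $f$ and fills $U$ up to $\varepsilon_2(I)$. Then $\cv$ contains a nonempty open set of diffeomorphisms for which no $I$-free set fills $U$ up to $\varepsilon_2(I)$.
\end{enumerate}
\end{maintheorem}

\subsection{Related Works}
Halmos \cite{Halmos} raised the question whether every nonsingular transformation preserves an equivalent $\sigma$-finite measure, and Ornstein \cite{Ornstein} found the first counterexample. Differentiable counterexamples include the circle diffeomorphisms of Katznelson \cite{Katznelson}, the $C^1$ expanding circle maps of Bruin and Hawkins \cite{BH}, and the $C^1$ Anosov diffeomorphisms of Kosloff \cite{Kosloff}. Every $C^2$ expanding map has an absolutely continuous invariant probability measure \cite{KS}, so Theorem~\ref{t:expanding} fails in the $C^2$ topology.

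Quas \cite{Quas} showed that a generic $C^1$ expanding circle map is ergodic and conservative for $m$ and has no absolutely continuous invariant probability measure. He asked about $\sigma$-finite measures; see also \cite{CQ}. The works closest to ours are those of Avila and Bochi. The paper \cite{AB06} treats finite invariant measures in all dimensions. The paper \cite{AB07} proves Theorem~\ref{t:expanding} for the circle, and the last assertion of Theorem~\ref{t:main} for the circle and the interval. Its perturbation uses Markov intervals and piecewise linear maps. Its passage to nonexpanding maps uses the density of hyperbolicity, which fails in general in higher dimensions.

We take two ideas from \cite{AB07}. The first is that an invariant density is ruled out if, in small regions, returning orbits pile up volume by a factor larger than $2$ on a definite portion of the region. Our \S~\ref{s:stop} is a version of this criterion for general stopping rules. The second is to spread a fixed distortion over many floors of a tower, as is also done in \cite{AB06}. The new step is the perturbation itself, which needs no expansion, Markov structure or control of the nonconformality of $Df^n$. Its ingredients are classical: conjugates of rotations, as in \cite{AK}, and rapid oscillations in one variable, as in \cite{Nash}.

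\subsection{Proofs of Theorem \ref{t:main}, Theorem \ref{t:expanding} and Theorem \ref{t:type}}
Here we deduce the first three theorems from Theorem~\ref{t:local}. We need the following standard fact, whose proof is included in \ref{s:app}.

\begin{lemma}
\label{l:per}
The maps with $m(\Per(f))=0$ form a residual subset of $C^1(M,M)$.
\end{lemma}

Cover $\inte M$ by countably many charts, and let $\mathcal{U}$ be the countable family of open dyadic cubes in these charts. By the Lebesgue density theorem, for every Borel set $E$ of positive volume and every $\varepsilon>0$ there is $U\in\mathcal{U}$ such that $E\cap U$ fills $U$ up to $\varepsilon$.

\begin{proof}[Proof of Theorem \ref{t:main}]
For $U\in \mathcal{U}$, let $\mathcal{B}_U$ be the set of maps $f$ with $m(\Per(f))=0$ that have a flat set $A\subseteq C(f)$ filling $U$ up to $\varepsilon_1$. By Theorem~\ref{t:local}, an open set that meets $\mathcal{B}_U$ contains a nonempty open set disjoint from $\mathcal{B}_U$. Hence $\mathcal{B}_U$ is nowhere dense.

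Suppose that $m(\Per(f))=0$ and that $\mu=\rho\,dm$ is $\sigma$-finite and subinvariant, with $\mu(C(f))>0$. Then $\rho$ is finite almost everywhere. After multiplying $\mu$ by a constant, the set $E=C(f)\cap\{1\leq\rho\leq 2\}$ has positive volume. Some $U\in\mathcal{U}$ is filled by $E\cap U$ up to $\varepsilon_1$, so $f\in\mathcal{B}_U$. Together with Lemma~\ref{l:per}, this shows that the exceptional maps form a meagre set.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:expanding}]
By Theorem~\ref{t:main} it is enough to show that $m(C(f))=1$ for a generic expanding map. For expanding $f$, the measure $f^n_*m$ has density
$$p_n(f,y)=\sum_{f^n(x)=y}\frac{1}{Jf^n(x)},$$
which is continuous in $(f,y)$. Let $\mathcal{G}_j$ be the open set of expanding maps for which $\min_y\sum_{n=1}^{N}p_n(f,y)>j$ for some $N$.

A $C^2$ expanding map of a closed connected manifold has a continuous positive invariant density $\rho$; see \cite{KS} and \cite[Chapter III]{Mane}. For such a map $p_n\geq \min\rho/\max\rho$ for all $n$. Thus each $\mathcal{G}_j$ is dense. If $f\in\bigcap_j\mathcal{G}_j$, then $\sum_n p_n(f,y)=\infty$ for all $y$. For a wandering set $E$ the sets $f^{-n}E$ are disjoint, and so
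$$\int_E\sum_{n\geq 1}p_n(f,y)\,dm(y)=\sum_{n\geq 1}m(f^{-n}E)\leq 1.$$
Hence $m(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:type}]
For $U\in\mathcal{U}$ and an interval $I$ with rational endpoints, consider the diffeomorphisms with $m(\Per(f))=0$ that satisfy the hypothesis of part 2 of Theorem~\ref{t:local}. As above, they form a nowhere dense set. Being $I$-free passes to subsets and to subintervals. Therefore every diffeomorphism with $m(\Per(f))=0$ that is not of type ${\rm III}_1$ on its conservative part lies in one of these countably many sets. Since ${\rm Diff}^1(M)$ is open in $C^1(M,M)$, Lemma~\ref{l:per} finishes the proof.
\end{proof}

It remains to prove Theorem~\ref{t:local}. We fix $f$, $U$ and $\cv$ as in its statement, and we take $\cv$ to be open.

\subsection{An Overview of the Proof of Theorem \ref{t:local}}
Suppose first that $f$ had a first integral, that is, a function $\psi$ without critical points such that $\psi\circ f=\psi$. For large $N$ the phase $\theta=N\psi \bmod 1$ would cut $M$ into very thin invariant layers. By moving points perpendicularly to the layers, we could thicken some layers and thin others according to any circle diffeomorphism $\varphi$. The $C^1$ size of this perturbation depends on $\varphi$ and not on $\psi$. The perturbed map would behave like the product $f\times\varphi$.

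In \S~\ref{s:circle} we take $\varphi$ close to the identity but preserving a density $w$ that is far from constant. Along a long orbit the small stretchings then add up to a definite factor. Since the phase is the same on all preimages of a point, the contributions of different inverse branches do not cancel. Volume that returns to $U$ after a long time piles up on the layers where $w$ is large.

Of course $f$ need not have a first integral. In \S~\ref{s:tower} we show that it has one along most orbit segments of any given length, which is enough. The perturbation is constructed in \S~\ref{s:stretch}. In \S~\ref{s:stop} we show that piling up is an open condition that excludes flat sets, and in \S~\ref{s:est} we estimate it for the perturbed map. These pieces are put together in \S~\ref{s:final}.

\medskip
{\bf Notation.}
We write $\T=\R/\Z$ and identify functions on $\T$ with $1$-periodic functions on $\R$. The length of an arc $\Theta$ is $|\Theta|$, and $\Crit(f)=\{Jf=0\}$. The frequency $N$ is always chosen last, and $o(1)$ refers to $N\to\infty$ with everything else fixed.

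\section{The Circle Maps}
\label{s:circle}
Let $w:\T\to(0,\infty)$ be smooth with $\int_\T w=1$, and set $H(\theta)=\int_0^\theta w$. For $\alpha\in\R$ define $\varphi_\alpha:\R\to\R$ by
$$\varphi_\alpha(\theta)=H^{-1}\big(H(\theta)+\alpha\big),$$
and write $\varphi_\alpha(\theta)=\theta+u_\alpha(\theta)$. The function $u_\alpha$ is smooth and $1$-periodic, and $\|u_\alpha'\|_\infty\to 0$ as $\alpha\to 0$. For $n\in\Z$ we have
\begin{equation}
\label{e:circle}
\varphi_\alpha^n=\varphi_{n\alpha},\qquad (\varphi_\alpha^n)'(\theta)=\frac{w(\theta)}{w(\varphi_\alpha^n(\theta))}.
\end{equation}
We shall have no control over the values of the return times, apart from a lower bound. The next lemma deals with this by averaging over $\alpha$.

\begin{lemma}
\label{l:average}
Let $a>0$ and let $n$ be an integer with $|n|\geq 1/a$. For every Borel function $G:\T\to[0,\infty)$ and every $\theta$,
$$\frac1a\int_0^a G(\varphi_\alpha^n(\theta))\,d\alpha\geq\frac12\int_\T Gw.$$
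In particular, $\frac1a\int_0^a(\varphi_\alpha^{n})'(\theta)\,d\alpha\geq w(\theta)/2$.
\end{lemma}

\begin{proof}
The function $s\mapsto G(\varphi_s(\theta))$ is $1$-periodic, and its integral over a period is $\int_0^1G(H^{-1}(s))\,ds=\int_\T Gw$. The variable $s=n\alpha$ runs over an interval of length $|n|a\geq1$, which contains at least $|n|a/2$ full periods. For the last claim take $G=1/w$ and use (\ref{e:circle}).
\end{proof}

\section{Towers and First Integrals}
\label{s:tower}
Call $x$ \emph{regular} if the points $x,f(x),f^2(x),\ldots$ are distinct and none of them lies in $\partial M\cup\Crit(f)$.

\begin{proposition}
\label{p:integral}
Let $E$ be a Borel set of regular points, let $L\geq1$ and let $\varepsilon>0$. There are disjoint open sets $\Omega_0,\Omega_1,\ldots\subseteq\inte M$, and a $C^1$ function $\psi$ without critical points on $\Omega=\bigcup_{r\geq 0}\Omega_r$, with the following properties.
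\begin{enumerate}
\item For $r\geq1$ we have $f(\Omega_r)\subseteq\Omega_{r-1}$, $\Omega_r\cap\Crit(f)=\emptyset$, and $\psi\circ f=\psi$ on $\Omega_r$.
\item The set $\Omega^*=\bigcup_{r\geq L}\Omega_r$ satisfies $m(E\setminus\Omega^*)<\varepsilon$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $p\in(0,1)$ with $Lp<\varepsilon/3$, and then an integer $\ell$ with $(1-p)^\ell<\varepsilon/3$. Let $E'$ be the set of $x\in E$ for which the points $x,\ldots,f^{\ell-1}(x)$ are at mutual distances greater than $\delta$. Choose $\delta>0$ so small that $m(E\setminus E')<\varepsilon/3$.

Take finitely many disjoint open sets $Q_i\subseteq\inte M$ of diameter less than $\delta$, each contained in a chart, whose union $Q$ has full volume. Let $\psi_0:Q\to\R$ be equal to a coordinate function on each $Q_i$. Each $f^n$ is a local diffeomorphism near a regular point. Hence the whole forward orbit of almost every $x\in E$ lies in $Q$.

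Select each $Q_i$ independently with probability $p$, and let $B$ be the union of the selected sets. Let $x\in E'$ have its orbit in $Q$. The probability that $f^j(x)\in B$ for some $0\leq j<L$ is at most $Lp$. The orbit visits at least $\ell$ different sets $Q_i$, so it misses $B$ with probability at most $(1-p)^\ell$. By Fubini's theorem we can fix $B$ with the following property. For all $x\in E$ outside a set of volume less than $\varepsilon$, the orbit of $x$ lies in $Q$ and first meets $B$ at a finite time $r\geq L$.

Set $\Omega_0=B$, and for $r\geq1$ set
$$\Omega_r=f^{-1}(\Omega_{r-1})\cap\big(Q\setminus (B\cup\Crit(f))\big).$$
These sets are open because $Q\setminus B$ is open. They are disjoint because points of $\Omega_r$ first meet $B$ at time $r$. Define $\psi=\psi_0\circ f^r$ on $\Omega_r$. Since $f^r$ is a local diffeomorphism on $\Omega_r$, the function $\psi$ has no critical points. Property 1 holds by construction, and property 2 holds by the choice of $B$.
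\end{proof}

For large $N$ the phase $N\psi$ is equidistributed independently of the position. We use this in the following form of Fej\'er's lemma, which is proved in \ref{s:app}.

\begin{lemma}
\label{l:fejer}
Let $\psi$ be a $C^1$ function without critical points on an open set $\Omega\subseteq \inte M$. Let $G:\Omega\times\T\to\R$ be bounded, Borel, and continuous in the second variable. Then
$$\lim_{N\to\infty}\int_\Omega G(y,N\psi(y))\,dm(y)=\int_\Omega\int_\T G(y,\theta)\,d\theta\,dm(y).$$
\end{lemma}

\section{Stretching the Layers}
\label{s:stretch}
\subsection{Construction of $g_N$}
Let $L$, $\Omega$, $\Omega^*$ and $\psi$ be as in Proposition~\ref{p:integral}, and let $K\subseteq\Omega^*$ be compact. Fix $w$ and $\alpha$, and write $\varphi=\varphi_\alpha$ and $u=u_\alpha$. Choose a continuous function $\beta:M\to[0,1]$ with compact support in $\Omega$ that equals $1$ near the compact set $\bigcup_{j=0}^Lf^j(K)\subseteq\Omega$. Define the continuous vector field
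$$X=\beta\,\frac{\nabla\psi}{|\nabla\psi|^2}.$$
It satisfies $|X|\,|d\psi|\leq 1$ and $d\psi(X)=\beta$.

Choose smooth vector fields $X_N$, all supported in one compact subset of $\Omega$, such that $X_N\to X$ uniformly and $\|X_N\|_{C^1}/N\to0$. The last condition can be arranged by repeating each term of an approximating sequence sufficiently many times. For large $N$ define
$$h_N(x)=\exp_x\Big(\frac{u(N\psi(x))}{N}\,X_N(x)\Big),\qquad g_N=f\circ h_N,$$
where $h_N$ is the identity outside $\Omega$.

\subsection{Basic properties of $g_N$}
\begin{lemma}
\label{l:close}
There is $\eta>0$, depending only on $M$, $f$ and $\cv$, with the following property. If $\|u'\|_\infty\leq\eta$, then for all large $N$ the map $h_N$ is a $C^1$ diffeomorphism of $M$ and $g_N\in\cv$. Moreover, $h_N$ and $h_N^{-1}$ converge uniformly to the identity.
\end{lemma}

\begin{proof}
The map $h_N$ moves points by $O(1/N)$. In the charts of a fixed finite atlas we have, uniformly in $x$,
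\begin{equation}
\label{e:dh}
Dh_N(x)={\rm Id}+u'(N\psi(x))\,X(x)\otimes d\psi(x)+o(1).
\end{equation}
Since $|X|\,|d\psi|\leq1$, the middle term has norm at most a constant times $\|u'\|_\infty$, where the constant depends only on $M$ and the atlas. A map that is $C^1$-close to the identity and equal to it near $\partial M$ is a diffeomorphism. The lemma follows because $h\mapsto f\circ h$ is continuous in the $C^1$ topology.
\end{proof}

From now on we assume that $\|u'\|_\infty\leq\eta$. The next proposition says that $g_N$ behaves like $f\times\varphi$ along the orbits of $K$ up to time $L$.

\begin{proposition}
\label{p:product}
Let $x\in K$ and $1\leq n\leq L$.
\begin{enumerate}
\item[(i)] If $x_N\to x$ and $\theta_N=N\psi(x_N)$, then $g_N^n(x_N)\to f^n(x)$ and
$$N\psi(g_N^n(x_N))=\varphi^n(\theta_N)+o(1),\qquad Jg_N^n(x_N)=Jf^n(x)\,(\varphi^n)'(\theta_N)+o(1).$$
\item[(ii)] There are points $x_N\to x$ with $g_N^n(x_N)=f^n(x)$ for all large $N$.
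\end{enumerate}
\end{proposition}

\begin{proof}
Let $z=f^j(x)$ with $0\leq j<L$, and let $z_N\to z$. Then $z\in\Omega_r$ for some $r\geq1$, and $d\psi(X)=1$ near $z$. Since $\psi$ is $C^1$,
$$\psi(h_N(z_N))=\psi(z_N)+\frac{u(N\psi(z_N))+o(1)}{N}.$$
We also have $\psi\circ f=\psi$ near $z$. Hence
$$N\psi(g_N(z_N))=\varphi(N\psi(z_N))+o(1).$$
The determinant of ${\rm Id}+u'X\otimes d\psi$ is $1+u'\,d\psi(X)$. Thus (\ref{e:dh}) gives
$$Jg_N(z_N)=Jf(z)\,\varphi'(N\psi(z_N))+o(1).$$
The functions $\varphi$ and $\varphi'$ are uniformly continuous and $\varphi'$ is bounded, so (i) follows by induction on $n$.

For (ii), let $\sigma_j$ be the local inverse of $f$ that sends $f^{j+1}(x)$ to $f^j(x)$. For large $N$ the point
$$x_N=(h_N^{-1}\circ\sigma_0)\circ\cdots\circ(h_N^{-1}\circ\sigma_{n-1})(f^n(x))$$
is well defined. It satisfies $g_N^n(x_N)=f^n(x)$, and $x_N\to x$ by Lemma~\ref{l:close}.
\end{proof}

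\section{Stopping Rules}
\label{s:stop}
In this section we give an open condition on a map $g\in C^1(M,M)$ that prevents a flat set from filling $U$. It adapts the notion of a distorted return map from \cite{AB07}.

\begin{definition}
\label{d:rule}
A \emph{stopping rule} for $g$ is a tuple $W=(W_1,\ldots,W_L)$ of disjoint compact subsets of $U$, possibly empty, such that
$$g^j(W_n)\cap W_{n-j}=\emptyset\quad\text{for all }1\leq j<n\leq L.$$
\end{definition}

One should think of a backward orbit as being stopped at step $n$ if it is then in $W_n$. The condition says that no backward orbit is stopped twice. By compactness, $W$ is also a stopping rule for all maps uniformly close to $g$.

\begin{lemma}
\label{l:stop}
If $W$ is a stopping rule for $g$ and $\mu$ is subinvariant for $g$, then for every Borel set $Y$,
$$\sum_{n=1}^L\mu(W_n\cap g^{-n}Y)\leq\mu(Y).$$
\end{lemma}

\begin{proof}
Set $Z_0=Y$ and $Z_n=g^{-1}(Z_{n-1})\setminus W_n$. If $x\in W_n\cap g^{-n}Y$, then Definition~\ref{d:rule} gives $g^{n-i}(x)\in Z_i$ for $i=0,1,\ldots,n-1$ in turn. Thus $W_n\cap g^{-n}Y$ and $Z_n$ are disjoint subsets of $g^{-1}(Z_{n-1})$, and
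$$\mu(W_n\cap g^{-n}Y)+\mu(Z_n)\leq\mu(Z_{n-1}).$$
Now iterate this inequality.
\end{proof}

Fix a tuple $W$. For a Borel set $E\subseteq U$ and a point $y\in U$, define the \emph{return density}
$$R^E_g(y)=\sum_{n=1}^L\ \sum_{\substack{x\in E\cap\inte W_n\\ g^n(x)=y,\ Jg^n(x)\neq0}}\frac{1}{Jg^n(x)}\in[0,\infty],$$
and write $R_g=R_g^U$. By the change of variables formula, for every Borel set $Y\subseteq U$,
\begin{equation}
\label{e:area}
\int_YR^E_g\,dm\leq\sum_{n=1}^Lm(E\cap W_n\cap g^{-n}Y).
\end{equation}
Let $\chi(s)=\min\{\max\{s-2,0\},1\}$ for $s\in[0,\infty]$, and set
$$\Phi_W(g)=\int_U\chi(R_g(y))\,dm(y).$$

\begin{lemma}
\label{l:lsc}
The function $\Phi_W$ is lower semicontinuous on $C^1(M,M)$.
\end{lemma}

\begin{proof}
Fix $y\in U$ and finitely many pairs $(n,x)$ from the sum that defines $R_g(y)$. By the inverse function theorem, these preimages persist under small $C^1$ perturbations of $g$. They remain in the open sets $\inte W_n$, they remain distinct, and their Jacobians change continuously. Hence $g\mapsto R_g(y)$ is lower semicontinuous. Since $\chi$ is continuous and nondecreasing, Fatou's lemma gives the result.
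\end{proof}

\begin{proposition}
\label{p:criterion}
Let $W$ be a stopping rule for $g$. Suppose that $A$ is flat for $g$ and fills $U$ up to $\varepsilon_1$. Then $R^A_g\leq2$ almost everywhere on $A$, and
$$\Phi_W(g)\leq2\varepsilon_1m(U).$$
\end{proposition}

\begin{proof}
Let $\mu=\rho\,dm$ be subinvariant with $1\leq\rho\leq2$ on $A$. For a Borel set $Y\subseteq A$, (\ref{e:area}) and Lemma~\ref{l:stop} give
$$\int_YR_g^A\,dm\leq\sum_{n=1}^L\mu(W_n\cap g^{-n}Y)\leq\mu(Y)\leq2m(Y).$$
This proves the first claim. Since $R_g=R_g^A+R_g^{U\setminus A}$, we get $\chi(R_g)\leq R_g^{U\setminus A}$ almost everywhere on $A$. The sets $W_n$ are disjoint, so (\ref{e:area}) gives $\int_AR_g^{U\setminus A}\,dm\leq m(U\setminus A)$. On $U\setminus A$ we use $\chi\leq1$. Altogether $\Phi_W(g)\leq2m(U\setminus A)$.
\end{proof}

\section{Estimate on $\Phi_W(g_N)$}
\label{s:est}
Let $W=(W_1,\ldots,W_L)$ be a stopping rule for $f$, and keep the notation of \S~\ref{s:stretch}. Suppose that $K=K_1\cup\cdots\cup K_L$, where $K_n\subseteq\Omega^*\cap\inte W_n$ is compact and $f^n(K_n)\subseteq U$. Define
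\begin{equation}
\label{e:F}
S_n(y)=\sum_{\substack{x\in K_n\\ f^n(x)=y}}\frac1{Jf^n(x)},\qquad F_\alpha(y,\theta)=\sum_{n=1}^LS_n(y)\,(\varphi_\alpha^{-n})'(\theta).
\end{equation}
The first sum is finite, because $f^n$ is a local diffeomorphism near the compact set $K_n$. The function $S_n$ vanishes outside $U\cap\Omega$ and has integral $m(K_n)$.

\begin{proposition}
\label{p:lower}
We have
$$\liminf_{N\to\infty}\Phi_W(g_N)\geq\int_U\int_\T\chi(F_\alpha(y,\theta))\,d\theta\,dm(y).$$
\end{proposition}

\begin{proof}
Fix $y\in U\cap\Omega$, and let $x\in K_n$ satisfy $f^n(x)=y$. By Proposition~\ref{p:product}(ii) there are points $x_N\to x$ with $g_N^n(x_N)=y$. By Proposition~\ref{p:product}(i), their phases satisfy $N\psi(x_N)=\varphi^{-n}(N\psi(y))+o(1)$, and hence
$$\frac{1}{Jg_N^n(x_N)}=\frac{(\varphi^{-n})'(N\psi(y))}{Jf^n(x)}+o(1).$$
There are finitely many such pairs $(n,x)$. For large $N$ the corresponding points $x_N$ are distinct and lie in the respective sets $\inte W_n$. Summing over the pairs gives
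$$R_{g_N}(y)\geq F_\alpha(y,N\psi(y))-o(1)$$
for each fixed $y\in U\cap\Omega$. The function $\chi$ is bounded, nondecreasing and $1$-Lipschitz. By dominated convergence,
$$\Phi_W(g_N)\geq\int_{U\cap\Omega}\chi\big(F_\alpha(y,N\psi(y))\big)\,dm(y)-o(1).$$
Now apply Lemma~\ref{l:fejer}, and recall that $F_\alpha(y,\cdot)=0$ for $y\notin U\cap\Omega$.
\end{proof}

\section{Proof of Theorem \ref{t:local}}
\label{s:final}
We treat the two parts separately.

\begin{proof}[Proof of Theorem \ref{t:local}, part 1]
Choose the density $w$ so that $\frac12\leq w\leq24$ and $w=24$ on an arc $\Theta$ of length $\frac1{96}$. Let $\eta$ be given by Lemma~\ref{l:close}. Choose $a>0$ such that $\|u_\alpha'\|_\infty\leq\eta$ for $0\leq\alpha\leq a$, and fix an integer $k\geq1/a$.

\medskip
{\bf Step 1: Returns to $A$.}
Let $\mu=\rho\,dm$ be subinvariant with $1\leq\rho\leq2$ on $A$. By Sard's theorem $m(f(\Crit(f)))=0$, and therefore
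$$\mu(\Crit(f))\leq\mu\big(f^{-1}(f(\Crit(f)))\big)\leq\mu(f(\Crit(f)))=0.$$
The points of $A$ that never return to $A$ form a wandering subset $A'$ of $C(f)$, so $m(A')=0$. Thus the set
$$Z=\partial M\cup\Crit(f)\cup\Per(f)\cup A'$$
is $\mu$-null. By subinvariance, so is $\bigcup_{n\geq0}f^{-n}Z$. Since $\rho\geq1$ on $A$, it follows that $m$-almost every point of $A$ is regular and returns to $A$ infinitely often.

Let $A_n$ be the set of regular points of $A$ whose $k$-th return to $A$ happens at time $n$. These sets are disjoint, they cover almost all of $A$, and $A_n=\emptyset$ for $n<k$. Moreover,
\begin{equation}
\label{e:prefix}
f^j(A_n)\cap A_{n-j}=\emptyset\quad\text{for }1\leq j<n.
\end{equation}
Indeed, if $x\in A_n$ and $f^j(x)\in A_{n-j}$, then $x$ returns to $A$ at least $k+1$ times by time $n$.

\medskip
{\bf Step 2: The stopping rule.}
Choose $L$ such that $E=A_1\cup\cdots\cup A_L$ has volume greater than $\frac23m(U)$. Apply Proposition~\ref{p:integral} to $E$ and $L$ with $\varepsilon=\frac16m(U)$. We can then choose compact sets $K_n\subseteq A_n\cap\Omega^*$ with
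$$\sum_{n=1}^Lm(K_n)\geq\frac12m(U).$$
By (\ref{e:prefix}) and compactness, sufficiently small compact neighbourhoods $W_n\subseteq U$ of the sets $K_n$ form a stopping rule $W$ for $f$. We are now in the setting of \S~\ref{s:est}.

The function $S=\sum_nS_n$ vanishes outside $A$ and is at most $R_f^A$ on $A$. Using Proposition~\ref{p:criterion} we obtain
\begin{equation}
\label{e:S}
S\leq2\ \text{ almost everywhere},\qquad\int_US\,dm\geq\frac12m(U).
\end{equation}

\medskip
{\bf Step 3: The choice of $\alpha$.}
Only terms with $n\geq k\geq1/a$ occur in (\ref{e:F}). For $\theta\in\Theta$, Lemma~\ref{l:average} therefore gives
$$\frac1a\int_0^aF_\alpha(y,\theta)\,d\alpha\geq12\,S(y).$$
By (\ref{e:S}), there is $\alpha\in[0,a]$ for which the mean of $F_\alpha$ over $U\times\Theta$ is at least $6$. Fix this $\alpha$.

By (\ref{e:circle}) we have $(\varphi_\alpha^{-n})'\leq48$, so $F_\alpha\leq96$ almost everywhere. Let $q$ be the proportion of $U\times\Theta$ on which $F_\alpha\geq3$. Then $6\leq3+96q$, that is, $q\geq\frac1{32}$. Since $\chi=1$ on $[3,\infty]$,
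$$\int_U\int_\T\chi(F_\alpha)\,d\theta\,dm\geq\frac{m(U)}{32\cdot96}>2\varepsilon_1m(U).$$

Consider the maps $g\in\cv$ for which $W$ is a stopping rule and $\Phi_W(g)>2\varepsilon_1m(U)$. By Lemma~\ref{l:lsc} they form an open set. By Lemma~\ref{l:close} and Proposition~\ref{p:lower}, this set contains $g_N$ for large $N$. By Proposition~\ref{p:criterion}, none of its elements has a flat set that fills $U$ up to $\varepsilon_1$.
\end{proof}

In part 2 there is no invariant measure, and we use Maharam's theorem instead; see \cite{Maharam} or \cite[\S~3.4]{Aaronson}. It states that if $T$ is a conservative invertible nonsingular transformation with Radon--Nikodym derivative $T'$, then the skew product $(x,s)\mapsto(Tx,s+\log T'(x))$ is conservative.

\begin{lemma}
\label{l:matching}
Let $f$ be a diffeomorphism, let $A\subseteq C(f)$ be a Borel set, let $k\geq1$ and let $\delta>0$. There are disjoint Borel sets $A_n\subseteq A$, $n\geq k$, such that the sets $f^n(A_n)$ are disjoint subsets of $A$,
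$$|\log Jf^n|<\delta\ \text{ on }A_n,\qquad\text{and}\qquad\sum_{n\geq k}m(A_n)\geq\frac13m(A).$$
\end{lemma}

\begin{proof}
We may assume that $\delta\leq\log2$. By exhaustion, there is a family $(A_n)$ that has all the stated properties except possibly the last inequality, and that cannot be enlarged by a set of positive volume. Let $E=A\setminus\bigcup_n(A_n\cup f^n(A_n))$, and suppose that $m(E)>0$.

Up to null sets, $C(f)$ is invariant and $f$ is conservative on it. By Maharam's theorem, almost every point of $E\times(0,\delta)$ returns to this set infinitely often under the skew product. Hence there are $n\geq k$ and a set $E'\subseteq E$ of positive volume with $f^n(E')\subseteq E$ and $|\log Jf^n|<\delta$ on $E'$. Adding $E'$ to $A_n$ enlarges the family, which is a contradiction. So $m(E)=0$, and
$$m(A)\leq\sum_n\big(m(A_n)+m(f^n(A_n))\big)\leq3\sum_nm(A_n).$$
This proves the lemma.
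\end{proof}

\begin{proof}[Proof of Theorem \ref{t:local}, part 2]
Write $I=(t-\delta,t+\delta)$. Choose the density $w$ so that it takes constant values $w_1$ and $w_2$ on two disjoint arcs $\Theta_1$ and $\Theta_2$ of positive length, with $w_1/w_2=e^t$. Set
$$c=\frac12\,|\Theta_1|\,|\Theta_2|\,w_2,\qquad\varepsilon_2=\varepsilon_2(I)=\frac{c}{10(1+e^{\delta-t})}.$$
These numbers depend only on $I$, and $\varepsilon_2<\frac12$. We may assume that $\cv$ consists of diffeomorphisms. Choose $a$ and $k$ for this $w$ as in part 1.

Almost every point is regular, since $m(\Per(f))=0$. The sets $A_n$ of Lemma~\ref{l:matching} have total volume at least $\frac16m(U)$. Take $L$ large and apply Proposition~\ref{p:integral} with a small $\varepsilon$. This gives compact sets $K_n\subseteq A_n\cap\Omega^*$, $k\leq n\leq L$, of total volume at least $\frac18m(U)$. Let $K$ be their union.

Let $\cv'$ be the set of $g\in\cv$ for which the sets $g^n(K_n)$ are disjoint subsets of $U$. It is open, and for every $\alpha\in[0,a]$ it contains $g_N$ for large $N$. Define
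$$\Psi(g)=\sum_{n=k}^Lm\{x\in K_n:\ \log Jg^n(x)\in I\}.$$
Since $I$ is open, $\Psi$ is lower semicontinuous by Fatou's lemma.

Suppose that $g\in\cv'$ has an $I$-free set $A'$ that fills $U$ up to $\varepsilon_2$. Then almost every $x\in K_n$ counted by $\Psi(g)$ satisfies $x\in U\setminus A'$ or $g^n(x)\in U\setminus A'$. At these points $Jg^n>e^{t-\delta}$. The sets $K_n$ are disjoint and so are the sets $g^n(K_n)$. Hence
\begin{equation}
\label{e:upper}
\Psi(g)\leq(1+e^{\delta-t})\,m(U\setminus A')\leq\frac{c}{10}\,m(U).
\end{equation}

We now bound $\Psi(g_N)$ from below. For $x\in K_n$, Proposition~\ref{p:product}(i) with $x_N=x$ gives
$$\log Jg_N^n(x)=\log Jf^n(x)+\log(\varphi_\alpha^n)'(N\psi(x))+o(1).$$
Write $1_I$ as an increasing limit of nonnegative Lipschitz functions, and apply Lemma~\ref{l:fejer} to each of them. This gives
$$\liminf_{N\to\infty}\Psi(g_N)\geq\sum_{n=k}^L\int_{K_n}\int_\T1_I\big(\log Jf^n(x)+\log(\varphi_\alpha^n)'(\theta)\big)\,d\theta\,dm(x).$$
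By (\ref{e:circle}), the integrand equals $1$ whenever $\theta\in\Theta_1$ and $\varphi_\alpha^n(\theta)\in\Theta_2$. By Lemma~\ref{l:average} with $G=1_{\Theta_2}$, the mean of the right hand side over $\alpha\in[0,a]$ is at least $c\sum_nm(K_n)\geq\frac c8m(U)$.

Thus, for some $\alpha$ and all large $N$, the open set $\{g\in\cv':\Psi(g)>\frac{c}{10}m(U)\}$ contains $g_N$. By (\ref{e:upper}), none of its elements has an $I$-free set that fills $U$ up to $\varepsilon_2$.
\end{proof}

\appendix
\gdef\thesection{Appendix \Alph{section}}
\section{Periodic Points and Equidistribution}
\label{s:app}
For completeness we prove the two standard facts used above.

\begin{proof}[Proof of Lemma \ref{l:per}]
Let $P_n(f)=\{x:f^n(x)=x\}$. An open set that contains $P_n(f)$ also contains $P_n(g)$ for all $g$ near $f$. Hence $f\mapsto m(P_n(f))$ is upper semicontinuous. We show by induction on $n$ that
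$$\mathcal{P}_n=\{f:\ m(P_j(f))=0\text{ for }1\leq j\leq n\}$$
is residual, the case $n=0$ being trivial. Given $f\in\mathcal{P}_{n-1}$ and $\varepsilon>0$, it is enough to find $g$ arbitrarily close to $f$ with $m(P_n(g))<\varepsilon$.

Choose an open set $O\supseteq\partial M\cup P_1(f)\cup\cdots\cup P_{n-1}(f)$ with $m(O)<\varepsilon$. Cover the compact set $P_n(f)\setminus O$ by open coordinate balls $B_1,\ldots,B_q$. We take them so small that each closed concentric ball $3\overline{B}_i$ lies in a chart of $\inte M$ and is disjoint from $f^j(3\overline{B}_i)$ for $0<j<n$. Let $\beta_i$ be a smooth function supported in $3B_i$ and equal to $1$ on $2B_i$. For small $t=(t_1,\ldots,t_q)\in(\R^d)^q$, let $\tau_i$ be the diffeomorphism given by $x\mapsto x+\beta_i(x)t_i$ in the $i$-th chart, and set
$$g_t=\tau_q\circ\cdots\circ\tau_1\circ f.$$
For small $t$ we have $P_n(g_t)\subseteq O\cup B_1\cup\cdots\cup B_q$.

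Fix $x\in B_i$ and all the parameters except $t_i$. In computing $g_t^n(x)$ we apply $\tau_i$ exactly $n$ times. If $t$ is small, uniformly in $x$, then the first $n-1$ applications are to points outside $3\overline{B}_i$. So the point $z$ to which $\tau_i$ is applied the last time does not depend on $t_i$. If $g_t^n(x)=x$, then $z\in2B_i$ and
$$z+t_i=\tau_{i+1}^{-1}\circ\cdots\circ\tau_q^{-1}(x).$$
This holds for at most one value of $t_i$. By Fubini's theorem, for almost every small $t$ all the sets $P_n(g_t)\cap B_i$ have volume zero. For such $t$ we get $m(P_n(g_t))<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:fejer}]
Let $G_k(y,\cdot)$ be the $k$-th Fej\'er mean of $G(y,\cdot)$. By Fej\'er's theorem and dominated convergence,
$$\int_\Omega\sup_\theta|G_k(y,\theta)-G(y,\theta)|\,dm(y)\to0\quad\text{as }k\to\infty.$$
It is therefore enough to treat $G(y,\theta)=b(y)e^{2\pi ij\theta}$, where $b$ is a bounded Borel function and $j\in\Z$. The case $j=0$ is clear. Since $\psi$ is a $C^1$ submersion, the finite complex measure $\psi_*(b\,dm)$ is absolutely continuous on $\R$. For $j\neq0$ the Riemann--Lebesgue lemma then gives $\int_\Omega b\,e^{2\pi ijN\psi}\,dm\to0$, as required.
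\end{proof}

\end{document}
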